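\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\Z{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\g{\ensuremath{\mathfrak{g}}}
\def\ke{{\tilde e}}
\def\kf{{\tilde f}}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{example}[theo]{Example}

\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\begin{document}
\title[An elementary proof of the cactus relation]
{An elementary proof of the cactus relation for crystals of
Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage proved that the commutor of Kamnitzer and Tingley makes the
crystals of a symmetrizable Kac-Moody algebra into a coboundary
category. His argument uses quiver varieties in symmetric type and
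then folds the Dynkin diagram. We give a short combinatorial proof
that treats all symmetrizable types at once. The cactus relation
amounts to the statement that a certain map of
$B_\mu \otimes B_\infty$ to itself is an involution, and we deduce
this from Kashiwara's embedding theorem by one induction on the weight.
\end{abstract}

\maketitle \thispagestyle{empty}

\tableofcontents

\section*{Introduction}

If $U$ and $V$ are crystals of integrable highest weight
representations of a symmetrizable Kac-Moody algebra $\g$, then
$U \otimes V$ and $V \otimes U$ are isomorphic, though usually not by
exchanging the factors. A coherent choice of isomorphisms is described
by Drinfel'd's notion of a \emph{coboundary category} \cite{Dri90}.
This is a monoidal category with natural isomorphisms
$\sigma_{U,V} : U \otimes V \to V \otimes U$ that satisfy
$\sigma_{V,U} \circ \sigma_{U,V} = \id$ and the \emph{cactus relation}
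\[
\sigma_{U, W \otimes V} \circ (\id \otimes \sigma_{V,W})
= \sigma_{V \otimes U, W} \circ (\sigma_{U,V} \otimes \id).
\]

In finite type, Henriques and Kamnitzer \cite{HK06} built such a
structure on crystals from the Sch\"utzenberger involution. Kamnitzer
and Tingley \cite{KT09} rewrote it in terms of Kashiwara's involution
$*$ of $B_\infty$, obtaining a formula that makes sense for every
symmetrizable $\g$. They closed their paper with two questions. The
first asks whether the cactus relation is connected with Kashiwara's
embedding $B_\infty \hookrightarrow B_\infty \otimes B_i$. The second
asks whether the relation holds beyond finite type. Savage
\cite[Theorem~6.4]{Sav09} proved that it does, and his is the only
proof we know of. For symmetric Cartan matrices, he describes the
irreducible components of tensor product quiver varieties by flags and
shows that, on highest weight components, both sides of the relation
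are given by Hermitian adjoints. The remaining types are reached by
folding.

Here we derive Savage's theorem directly from Kashiwara's embedding,
which also supplies the connection sought in the first question. We
fix the middle factor $V = B_\mu$ and let the outer factors grow. On
highest weight elements, the left side of the cactus relation is then
given by a single map $\Theta$ of $B_\mu \otimes B_\infty$ to itself,
and the relation says that $\Theta^2 = \id$. By construction, $\Theta$
turns each operator $\kf_i$ into $\id \otimes \kf_i^*$. We show by
induction that it also turns $\id \otimes \kf_i^*$ into $\kf_i$. Apart
from the basic theory of crystals, we use two results of Kashiwara:
the embedding theorem, and the description of $B_\lambda$ inside
$B_\infty$ that is already needed to define the commutor.

Several ingredients come from earlier work. The evaluation of a
composite of two commutors on highest weight elements
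(Proposition~\ref{prop:tau} below) is essentially the first computation
in \cite[Proposition~4.7]{Sav09}, and $\Theta$ plays the part that the
adjoint plays in that paper. The statistic $\kappa_i$ below is the
``jump'' of Lauda and Vazirani \cite[\S 6]{LV11}. For $B_\infty$
itself, the relations in Lemma~\ref{lem:local} are known: see
\cite{LV11} and Tingley and Webster's form
\cite[Proposition~1.4]{TW16} of the Kashiwara-Saito characterization
of $B_\infty$ \cite[Proposition~3.2.3]{KS97}. The expectation that
$B_\mu \otimes B_\infty$ should behave like $B_\infty$ is suggested by
realizations of tensor products through an enlarged Cartan datum
\cite{Li14,FL25,FH25}, though we make no use of them. What is new, to
our knowledge, is the direct proof that $\Theta$ is an involution.

Section~\ref{sec:crystals} states the results we quote and defines the
commutor. In Section~\ref{sec:involution} we construct $\Theta$ and
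prove that it is an involution. The cactus relation is deduced in
Section~\ref{sec:cactus}.


\section{Crystals and the commutor}
\label{sec:crystals}

\subsection{Conventions}

Let $\g$ be a symmetrizable Kac-Moody algebra with simple roots
$\alpha_i$ and simple coroots $h_i$, $i \in I$. The letters
$\lambda, \mu, \nu, \eta$ denote dominant integral weights. The facts
in this subsection are standard; see \cite{Kas91,Kas95}.

Every crystal satisfies
$\varphi_i(b) = \varepsilon_i(b) + \langle h_i, \wt b \rangle$, and
$\kf_i b = b'$ if and only if $\ke_i b' = b$. The tensor product of
crystals is associative. It is given by
$\wt(a \otimes b) = \wt a + \wt b$ and
\begin{align*}
\varepsilon_i(a \otimes b) &= \max\big(\varepsilon_i(a),\
\varepsilon_i(b) - \langle h_i, \wt a \rangle\big), \\
\varphi_i(a \otimes b) &= \max\big(\varphi_i(b),\
\varphi_i(a) + \langle h_i, \wt b \rangle\big),
\end{align*}
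with the following operators: $\ke_i$ acts on the left factor if
$\varphi_i(a) \ge \varepsilon_i(b)$, $\kf_i$ acts on the left factor if
$\varphi_i(a) > \varepsilon_i(b)$, and otherwise they act on the right
factor. An element is \emph{highest weight} if every $\ke_i$ kills it.

Let $B_\lambda$ be the crystal of the irreducible module of highest
weight $\lambda$ and let $B_\infty$ be that of $U_q^-(\g)$. Each is
generated under the $\kf_i$ by its unique highest weight element,
written $b_\lambda$ and $b_\infty$ respectively. In both,
$\varepsilon_i(b) = \max\{k : \ke_i^k b \ne 0\}$. In $B_\lambda$ we have
$\varphi_i(b) = \max\{k : \kf_i^k b \ne 0\}$, while in $B_\infty$ the
$\kf_i$ never give zero. A \emph{$\g$-crystal} is a crystal whose
connected components are isomorphic to crystals $B_\lambda$. A tensor
product of $\g$-crystals is a $\g$-crystal. Morphisms are taken to be
strict: they preserve $\wt$, $\varepsilon_i$, $\varphi_i$ and commute
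with $\ke_i$, $\kf_i$.

\subsection{Kashiwara's involution}

The anti-automorphism of $U_q^-(\g)$ fixing the Chevalley generators
induces a weight-preserving involution $*$ of $B_\infty$
\cite[Theorem~2.1.1]{Kas93}. Put $\kf_i^* b = (\kf_i (b^*))^*$ and
$\varepsilon_i^*(b) = \varepsilon_i(b^*)$. For $i \in I$, let
$B_i = \{b_i(n) : n \in \Z\}$ be the crystal with
\begin{gather*}
\wt b_i(n) = n\alpha_i, \quad \varphi_i(b_i(n)) = n, \quad
\varepsilon_i(b_i(n)) = -n, \\
\ke_i b_i(n) = b_i(n+1), \quad \kf_i b_i(n) = b_i(n-1),
\end{gather*}
on which $\varepsilon_j = \varphi_j = -\infty$ and $\ke_j = \kf_j = 0$
for $j \ne i$. We quote two results, both valid for all symmetrizable
$\g$.

\begin{prop}[{\cite[\S 8.1, Proposition~8.2]{Kas95}}]
\label{prop:image}
There is an injection $B_\lambda \to B_\infty$ that sends $b_\lambda$ to
$b_\infty$ and commutes with all $\ke_i$ (where $0 \mapsto 0$). Its
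image is
\[
\{b \in B_\infty : \varepsilon_i^*(b) \le \langle h_i, \lambda \rangle
\text{ for all } i \in I\}.
\]
\end{prop}

\begin{prop}[{\cite[Theorem~2.2.1]{Kas93},
\cite[Theorem~3.2.2]{KS97}}]
\label{prop:embedding}
For each $i \in I$, there is a strict embedding of crystals
$\Psi_i : B_\infty \to B_\infty \otimes B_i$ such that
\[
\Psi_i\big((\kf_i^*)^n b\big) = b \otimes b_i(-n)
\quad \text{whenever } \varepsilon_i^*(b) = 0 \text{ and } n \ge 0.
\]
\end{prop}

We use Proposition~\ref{prop:image} to regard $B_\lambda$ as a subset of
$B_\infty$. The inclusion preserves $\varepsilon_i$, lowers weights by
$\lambda$, and commutes with $\kf_i$ at those $b$ for which
$\kf_i b \ne 0$ in $B_\lambda$. A factor of a tensor product always
carries the $\wt$ and $\varphi_i$ of the crystal in which it is placed.

Let $u$ be an element of a $\g$-crystal. Its component is isomorphic,
in a unique way, to some $B_\eta \subseteq B_\infty$. We write
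$\iota(u) \in B_\infty$ for the image of $u$, and $\hw u$ for the
highest weight element of the component. Then
$\varepsilon_i(\iota(u)) = \varepsilon_i(u)$, and
\begin{equation} \label{eq:path}
\begin{gathered}
\text{if } \ke_{i_k} \cdots \ke_{i_1} u \text{ is highest weight, then}\\
\hw u = \ke_{i_k} \cdots \ke_{i_1} u \quad \text{and} \quad
\iota(u) = \kf_{i_1} \cdots \kf_{i_k} b_\infty.
\end{gathered}
\end{equation}
Isomorphisms of $\g$-crystals preserve $\iota$ and commute with $\hw$.

\subsection{The crystal commutor}

By the formula for $\varepsilon_i(a \otimes b)$, a highest weight element
of $B_\lambda \otimes V$, for any $\g$-crystal $V$, has first factor
$b_\lambda$. The same formula and Proposition~\ref{prop:image} show that
the highest weight elements of $B_\lambda \otimes B_\mu$ are exactly
\begin{equation} \label{eq:hw}
b_\lambda \otimes c \quad \text{with } c \in B_\mu \text{ and }
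c^* \in B_\lambda.
\end{equation}
Hence $b_\lambda \otimes c \mapsto b_\mu \otimes c^*$ is a
weight-preserving bijection from these onto the highest weight elements
of $B_\mu \otimes B_\lambda$.

\begin{defin}[\cite{KT09}]
The \emph{crystal commutor} $\sigma_{B_\lambda, B_\mu}$ is the unique
isomorphism $B_\lambda \otimes B_\mu \to B_\mu \otimes B_\lambda$
extending this bijection. For arbitrary $\g$-crystals $U$ and $V$, we
define $\sigma_{U,V}$ by applying this to each product of a component
of $U$ with a component of $V$.
\end{defin}

Since it is defined componentwise, the commutor is natural in $U$ and
$V$. Since $*$ is an involution,
$\sigma_{V,U} \circ \sigma_{U,V} = \id$. The definition can be written as
\begin{equation} \label{eq:sigma}
\sigma_{B_\lambda, V}(b_\lambda \otimes u) = \hw u \otimes \iota(u)^*
\quad \text{for } b_\lambda \otimes u \in B_\lambda \otimes V
\text{ highest weight}.
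\end{equation}


\section{An involution of $B_\mu \otimes B_\infty$}
\label{sec:involution}

Throughout this section we fix $\mu$ and put
$X = B_\mu \otimes B_\infty$.

\subsection{Two families of operators}

The operators $\kf_i$ never give zero on $X$, because they act on the
left factor $x$ only when $\varphi_i(x) > 0$. For
$z = x \otimes y \in X$, define
\[
\kf_i^* z = x \otimes \kf_i^* y, \qquad
\varepsilon_i^*(z) = \varepsilon_i^*(y),
\]
and
\[
\kappa_i(z) = \varphi_i(z) + \varepsilon_i^*(z)
= \varepsilon_i(z) + \varepsilon_i^*(z) + \langle h_i, \wt z \rangle.
\]

\begin{lem} \label{lem:local}
Let $z \in X$ and $i, j \in I$.
\begin{enumerate}
\item \label{loc:a} We have $\kappa_i(z) \ge 0$ and
$\kappa_i(\kf_i z) = \max(0, \kappa_i(z) - 1)$.
\item \label{loc:b} If $\kappa_i(z) = 0$, then $\kf_i^* z = \kf_i z$.
\item \label{loc:c} If $j \ne i$ or $\kappa_i(z) \ge 2$, then
$\kf_i^* \kf_j z = \kf_j \kf_i^* z$.
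\end{enumerate}
\end{lem}

\begin{proof}
Identify $X$ with its image under the strict embedding
$\id \otimes \Psi_i : X \to X \otimes B_i$, and write
$z = z_0 \otimes b_i(-n)$. By Proposition~\ref{prop:embedding}, for every
element so written,
\[
\varepsilon_i^*(z) = n \quad \text{and} \quad
\kf_i^* z = z_0 \otimes b_i(-n-1).
\]
The tensor product rule gives
$\varphi_i(z) = \max(-n, \varphi_i(z_0) - 2n)$, so that
\[
\kappa_i(z) = \max(0, \varphi_i(z_0) - n).
\]
It also gives
\[
\kf_j z = \begin{cases}
\kf_j z_0 \otimes b_i(-n) & \text{if } j \ne i \text{ or }
\varphi_i(z_0) > n, \\
z_0 \otimes b_i(-n-1) & \text{otherwise.}
\end{cases}
\]
In either case $\kf_i$ lowers $\varphi_i(z_0) - n$ by one, which proves
(\ref{loc:a}). Part (\ref{loc:b}) is the second case. In (\ref{loc:c}) we
have $j \ne i$ or $\varphi_i(z_0) > n+1$, so both sides equal
$\kf_j z_0 \otimes b_i(-n-1)$.
\end{proof}

\subsection{The map $\Theta$}

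By Proposition~\ref{prop:image}, $X$ is the union of its subsets
$B_\mu \otimes B_\nu$. Each inclusion $B_\mu \otimes B_\nu \subseteq X$
preserves $\varepsilon_i$ and commutes with $\ke_i$, since the rules for
these involve the right factor only through its $\varepsilon_i$ and
$\ke_i$. In particular, by \eqref{eq:hw}, the highest weight elements of
$X$ are the $b_\mu \otimes x^*$ with $x \in B_\mu$.

For $z \in X$, define $\hw z$ and $\iota(z)$ by viewing $z$ in any
$\g$-crystal $B_\mu \otimes B_\nu$ that contains it. The choice of $\nu$
does not matter: a sequence of operators $\ke_i$ that raises $z$ to a
highest weight element for one $\nu$ does so in $X$, hence for every
$\nu$, and this sequence determines $\hw z$ and $\iota(z)$ by
\eqref{eq:path}. Thus \eqref{eq:path} also holds in $X$.

\begin{defin}
Define $\Theta : X \to X$ by
\[
\Theta z = c^* \otimes \iota(z)^*, \quad \text{where }
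\hw z = b_\mu \otimes c.
\]
\end{defin}

\begin{lem} \label{lem:theta}
Let $z \in X$, $x \in B_\mu$ and $i \in I$.
\begin{enumerate}
\item \label{th:a} $\wt \Theta z = \wt z$ and
$\varepsilon_i^*(\Theta z) = \varepsilon_i(z)$.
\item \label{th:b} $\Theta \kf_i z = \kf_i^* \Theta z$.
\item \label{th:c} $\Theta$ exchanges $b_\mu \otimes x^*$ and
$x \otimes b_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (\ref{th:a}) holds because $\wt z = \wt(\hw z) + \wt \iota(z)$ and
$\varepsilon_i(\iota(z)) = \varepsilon_i(z)$. Since
$\ke_i \kf_i z = z$, \eqref{eq:path} gives $\hw(\kf_i z) = \hw z$ and
$\iota(\kf_i z) = \kf_i \iota(z)$, which proves (\ref{th:b}). For
(\ref{th:c}), the element $b_\mu \otimes x^*$ is highest weight, so its
image is $x \otimes b_\infty$. On elements of the form
$x \otimes b_\infty$, every $\ke_j$ acts on the left factor. Therefore
$\hw(x \otimes b_\infty) = b_\mu \otimes b_\infty$ and
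$\iota(x \otimes b_\infty) = x$, and the image is $b_\mu \otimes x^*$.
\end{proof}

\begin{example}[$\g = \mathfrak{sl}_2$]
Identify $\mu$ with a nonnegative integer and write $(r,s)$ for
$\kf^r b_\mu \otimes \kf^s b_\infty$. Here $*$ is trivial and
$\hw(r,s) = (0, \min(s, \mu - r))$. So $\Theta(r,s) = (s,r)$ if
$r + s \le \mu$, and $\Theta(r,s) = (\mu - r, 2r + s - \mu)$ otherwise.
\end{example}

\subsection{Proof that $\Theta$ is an involution}

\begin{prop} \label{prop:involution}
For all $z \in X$ and $i \in I$,
\[
\Theta^2 z = z \qquad \text{and} \qquad
\Theta \kf_i^* z = \kf_i \Theta z.
\]
\end{prop}

\begin{proof}
We prove the two identities together, by induction on the height of
$\mu - \wt z$. If $z$ is not highest weight, write $z = \kf_j z'$. Since
$\Theta$ preserves weights, the induction hypothesis applies to both $z'$
and $\Theta z'$.

If $z$ is highest weight, the first identity follows from
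Lemma~\ref{lem:theta}(\ref{th:c}). Otherwise,
Lemma~\ref{lem:theta}(\ref{th:b}) and the induction hypothesis give
\[
\Theta^2 z = \Theta \kf_j^* \Theta z' = \kf_j \Theta^2 z'
= \kf_j z' = z.
\]
By Lemma~\ref{lem:theta}(\ref{th:a}), it follows that
$\varepsilon_i(\Theta z) = \varepsilon_i^*(\Theta^2 z)
= \varepsilon_i^*(z)$. So $\Theta$ exchanges the values of
$\varepsilon_i$ and $\varepsilon_i^*$ at $z$, and
\begin{equation} \label{eq:kappa}
\kappa_i(\Theta z) = \kappa_i(z).
\end{equation}
The same holds for $z'$. We prove the second identity in three cases.

\smallskip
\emph{Case 1: $\kappa_i(z) = 0$.} By \eqref{eq:kappa},
Lemma~\ref{lem:local}(\ref{loc:b}) applies to both $z$ and $\Theta z$.
Hence
\[
\Theta \kf_i^* z = \Theta \kf_i z = \kf_i^* \Theta z = \kf_i \Theta z.
\]

\emph{Case 2: $\kappa_i(z) > 0$ and $z = \kf_j z'$.} If $j = i$, then
$\kappa_i(\Theta z') = \kappa_i(z') \ge 2$ by
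Lemma~\ref{lem:local}(\ref{loc:a}). So, whether or not $j = i$,
Lemma~\ref{lem:local}(\ref{loc:c}) gives
$\kf_i^* \kf_j z' = \kf_j \kf_i^* z'$ and
$\kf_j^* \kf_i \Theta z' = \kf_i \kf_j^* \Theta z'$. With
Lemma~\ref{lem:theta}(\ref{th:b}) and the induction hypothesis, we get
\[
\Theta \kf_i^* z = \Theta \kf_j \kf_i^* z'
= \kf_j^* \Theta \kf_i^* z'
= \kf_j^* \kf_i \Theta z'
= \kf_i \kf_j^* \Theta z'
= \kf_i \Theta z.
\]

\emph{Case 3: $\kappa_i(z) > 0$ and $z$ is highest weight.} Write
$z = b_\mu \otimes x^*$ with $x \in B_\mu$, so that
$\Theta z = x \otimes b_\infty$. By \eqref{eq:kappa},
\[
0 < \kappa_i(x \otimes b_\infty) = \varphi_i(x \otimes b_\infty)
= \varphi_i(x).
\]
Thus $\kf_i x$ is nonzero in $B_\mu$, and $\kf_i$ acts on the left factor
of $x \otimes b_\infty$. Applying Lemma~\ref{lem:theta}(\ref{th:c}) to
$\kf_i x$ gives
\[
\Theta \kf_i^* z = \Theta\big(b_\mu \otimes (\kf_i x)^*\big)
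= \kf_i x \otimes b_\infty = \kf_i \Theta z. \qedhere
\]
\end{proof}


\section{The cactus relation}
\label{sec:cactus}

For $\g$-crystals $U$, $V$, $W$, denote the left side of the cactus
relation by
\[
\tau_{U,V,W} = \sigma_{U, W \otimes V} \circ (\id \otimes \sigma_{V,W})
: U \otimes V \otimes W \to W \otimes V \otimes U.
\]

\begin{prop} \label{prop:tau}
Let $z \in B_\mu \otimes B_\nu \subseteq X$ and suppose that
$b_\lambda \otimes z$ is a highest weight element of
$B_\lambda \otimes B_\mu \otimes B_\nu$. Then
\[
\tau_{B_\lambda, B_\mu, B_\nu}(b_\lambda \otimes z)
= b_\nu \otimes \Theta z.
\]
\end{prop}

\begin{proof}
Write $\hw z = b_\mu \otimes c$ and $u = \sigma_{B_\mu, B_\nu}(z)$. As
$\sigma_{B_\mu, B_\nu}$ is an isomorphism, we have
$\hw u = b_\nu \otimes c^*$ and $\iota(u) = \iota(z)$, and
$b_\lambda \otimes u$ is highest weight. By \eqref{eq:sigma},
\[
\sigma_{B_\lambda, B_\nu \otimes B_\mu}(b_\lambda \otimes u)
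= b_\nu \otimes c^* \otimes \iota(z)^* = b_\nu \otimes \Theta z.
\qedhere
\]
\end{proof}

\begin{theo}[{Savage \cite[Theorem~6.4]{Sav09}}]
Let $\g$ be a symmetrizable Kac-Moody algebra. For all $\g$-crystals
$U$, $V$, $W$,
\[
\sigma_{U, W \otimes V} \circ (\id \otimes \sigma_{V,W})
= \sigma_{V \otimes U, W} \circ (\sigma_{U,V} \otimes \id).
\]
Hence the crystal commutor makes the category of $\g$-crystals a
coboundary category.
\end{theo}

\begin{proof}
The commutor is natural and involutive, so the right side equals
\[
(\id \otimes \sigma_{U,V}) \circ \sigma_{U \otimes V, W}
= \big(\sigma_{W, U \otimes V} \circ (\id \otimes \sigma_{V,U})\big)^{-1}
= \tau_{W,V,U}^{-1}.
\]
We must therefore show that $\tau_{W,V,U} \circ \tau_{U,V,W} = \id$. By
naturality, we may assume that $U = B_\lambda$, $V = B_\mu$ and
$W = B_\nu$. The composite is a crystal automorphism, so it is enough to
check that it fixes each highest weight element $b_\lambda \otimes z$.
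The map $\Theta$ depends only on $\mu$. Applying
Proposition~\ref{prop:tau} twice, the second time with $\lambda$ and
$\nu$ exchanged, we see that the composite acts by
\[
b_\lambda \otimes z \ \longmapsto\ b_\nu \otimes \Theta z
\ \longmapsto\ b_\lambda \otimes \Theta^2 z.
\]
The last element is $b_\lambda \otimes z$ by
Proposition~\ref{prop:involution}.
\end{proof}


\end{document}
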